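\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Eb}{\mathbf E}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\varepsilon}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{\bf Splitting Sets and a Stability Criterion for Monotone Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

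\begin{document}
\maketitle

\begin{abstract}
We find necessary and sufficient conditions for a stochastically monotone Markov chain on an arbitrary ordered Polish space to converge to a stationary distribution in the uniform (Kolmogorov) metric. The conditions involve only a finite-time splitting property and the visits of a single copy of the chain to a set. If bounded increasing sequences in the state space converge, then stability is equivalent to positive recurrence of one splitting set, and it implies weak convergence. This extends the stability theorem of Foss and Scheutzow and, for Markov kernels, the recent criteria of Kamihigashi and Stachurski. The Feller property is not used.
\end{abstract}

\section{Introduction}

This paper is about the long-run behaviour of a Markov chain whose kernel preserves a closed partial order on a Polish space $\E$. We call the chain \emph{stable} if, from every initial state, its distribution approaches a stationary one uniformly over all increasing sets. We say that $C\subseteq\E$ is a \emph{splitting set} if, for some $N$, the laws at times $N$ and $N+1$ of any two chains started in $C$ can be coupled in either order with probability bounded away from zero. Our main result, Theorem \ref{main}, states that the chain is stable if and only if some splitting set is reached almost surely from every state, and some compact splitting set $K$ satisfies $\limsup_n P^n(x,K)>0$ for one $x$. Nothing is assumed about $\E$.

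Splitting conditions that hold uniformly over the state space go back to Dubins and Freedman \cite{DF}, Bhattacharya and Lee \cite{BL} and Hopenhayn and Prescott \cite{HP}; see also \cite{BM}. Non-uniform versions appear in Kamihigashi and Stachurski \cite{KS14} and in Butkovsky and Scheutzow \cite{BS}. Kellerer \cite{Ke} developed a recurrence theory for order-preserving random maps under further assumptions on the space and the maps. Our starting point is the theorem of Foss and Scheutzow \cite[Theorem 6.1]{FS}, who derive stability from three hypotheses. The first, (BMC), is that bounded increasing sequences in $\E$ converge. The second, (PR), asks for two points $x_0\preceq y_0$ such that the chain returns above $x_0$, and below $y_0$, in finite mean time. The third is that any two copies of the chain can be put in a prescribed order almost surely by a marginally Markovian coupling. None of the three is necessary for stability.

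Two characterisations of stability have been obtained since. Kamihigashi and Stachurski \cite{KS26} show that, when the uniform metric is complete, stability is equivalent to asymptotic contractivity (called \emph{compressibility} in \cite{FS}) together with the existence of an order-bounded trajectory of distributions. If the compact sets are exactly the closed order-bounded sets, they may replace ``order-bounded'' by ``tight''. Their result also covers nonlinear operators, which we do not consider. Kamihigashi, Ma and Stachurski \cite{KMS} characterise stability by a finite-time mixing condition on compact spaces with a least and a greatest element.

For Markov kernels we go beyond these results in three ways. First, compressibility is no longer a hypothesis: it follows from recurrence of a splitting set, without any moment condition. Second, existence of a stationary distribution needs neither a tight nor an order-bounded trajectory. A positive amount of mass on one compact splitting set, along one subsequence, is enough. Third, the state space is arbitrary. Under (BMC) the criterion takes a simpler form: stability is equivalent to the existence of a splitting set that is reached from everywhere and has bounded mean return times.

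For the trivial order, the uniform metric is the total variation distance and this last statement is a form of the ergodic theorem for aperiodic positive Harris chains \cite{MT}. That theory is our model. Splitting sets are an ordered version of the pseudo-small sets of Roberts and Rosenthal \cite{RR}, and our three main steps are ordered versions of Orey's theorem \cite{Or}, the Foguel alternative \cite{LM} and Doob's theorem in the form of \cite{KuS}. A splitting set provides no regeneration, however, so the usual proofs do not apply.

Section 2 sets up notation and describes the splitting sets. Sections 3, 4 and 5 treat compressibility, existence and uniqueness in turn, and Section 6 combines them into the stability criterion. Section 7 contains examples and Section 8 some closing comments. One auxiliary result is proved in the appendix.

\section{Monotone Markov chains and splitting sets}

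\subsection{The uniform metric}

Throughout, $\E$ is a Polish space with a partial order $\preceq$ whose graph $M=\{(x,y):x\preceq y\}$ is closed. Sets and functions are Borel. We write $\I$ for the class of increasing sets, $\G$ for the class of increasing functions $\E\to[0,1]$, and
\[
\up a=\{x:x\succeq a\},\qquad \dn b=\{x:x\preceq b\},\qquad [a,b]=\up a\cap\dn b .
\]
The Markov kernel $P$ is always \emph{monotone}, that is, $P\G\subseteq\G$. We put $P^n_x=P^n(x,\cdot)$ and $\mu g=\int g\,\dd\mu$.

The chain $(X_n)$ is the coordinate process on $\Omega=\E^{\N_0}$, which carries the coordinatewise order, the shift $\theta$, the natural filtration $(\F_n)$ and the laws $\Pb_x$, $\Pb_\mu$. Let $\tau_B=\inf\{n\ge1:X_n\in B\}$. We call $B$ \emph{recurrent} if $\Pb_x(\tau_B<\infty)=1$ for every $x\in\E$. Such a set is a.s.\ visited infinitely often.

For probability measures $\mu,\nu$, define
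\[
D(\mu,\nu)=\sup_{I\in\I}\big(\mu(I)-\nu(I)\big)=\sup_{g\in\G}(\mu g-\nu g),\qquad
\rho(\mu,\nu)=\max\{D(\mu,\nu),D(\nu,\mu)\}.
\]
Thus $\mu\preceq\nu$ in the stochastic order means $D(\mu,\nu)=0$. We use three known facts.
\begin{itemize}
\item[(F1)] Finite measures that agree on $\I$ are equal \cite[Lemma 1]{KK}. Hence $\rho$ is a metric, the \emph{uniform metric}.
\item[(F2)] $D(\mu,\nu)$ is the minimum of $\lambda(M^c)$ over all couplings $\lambda$ of $\mu$ and $\nu$; see \cite[Theorem 11]{St} and \cite[Theorem 3.1]{KS19}.
\item[(F3)] For each increasing event $A\subseteq\Omega$, the function $x\mapsto\Pb_x(A)$ is increasing \cite[Propositions 1 and 2]{KKO}.
\end{itemize}
The function $D$ is jointly convex and satisfies the triangle inequality. Since $M^c$ is open, (F2) and Prokhorov's theorem show that $D$ is jointly lower semicontinuous for weak convergence. In particular, $D(P^n_x,P^n_y)$ is Borel in $(x,y)$. For any coupling $\lambda$ of $\mu$ and $\nu$,
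\begin{equation}\label{basic}
D(\mu P,\nu P)\le D(\mu,\nu),\qquad
D(\mu P^n,\nu P^n)\le\int D(P^n_x,P^n_y)\,\dd\lambda(x,y),
\end{equation}
and the same holds for $\rho$. If $I$ is increasing and $J$ is decreasing, then $I\setminus J$ is increasing, so
\begin{equation}\label{convex}
|\mu(I\cap J)-\nu(I\cap J)|\le2\rho(\mu,\nu).
\end{equation}

The chain is \emph{compressible} if $\rho(P^n_x,P^n_y)\to0$ for all $x,y$. It is \emph{stable} if there is a stationary distribution $\pi$ with $\rho(P^n_x,\pi)\to0$ for all $x$. By \eqref{basic}, stability gives $\rho(\mu P^n,\pi)\to0$ for all $\mu$, so $\pi$ is unique. Also by \eqref{basic}, a compressible chain with a stationary distribution is stable.

The following condition from \cite{FS} is assumed only where we say so.

\medskip
\noindent{\bf (BMC)} Every increasing sequence in $\E$ that has an upper bound converges.

\begin{prp}\label{complete}
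Under (BMC), the metric $\rho$ is complete, and convergence in $\rho$ implies weak convergence.
\end{prp}

The proof is in the appendix. Completeness was shown in \cite[Theorem 4.1]{KS19}, and weak convergence of a stable chain in \cite[Theorem 3.2(iii)]{FS}, when compact sets have compact order-convex hulls. That assumption implies (BMC) by \cite[Remark 2.12]{FS}. It is strictly stronger: $L^p[0,1]$ with $1\le p<\infty$ satisfies (BMC) but has non-compact order intervals.

\subsection{Splitting sets}

\begin{defn}
A set $C$ is a \emph{splitting set} if there are $N\ge1$ and $\ee>0$ such that
\begin{equation}\label{split}
\rho(P^N_x,P^{N+1}_y)\le1-\ee\qquad\text{for all }x,y\in C.
\end{equation}
\end{defn}

The two consecutive times serve to exclude periodicity. Subsets of splitting sets are splitting. By (F2), condition \eqref{split} holds if there is a point $c$ such that
\begin{equation}\label{classical}
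P^n(x,\dn c)\ge\ee\quad\text{and}\quad P^n(x,\up c)\ge\ee\qquad\text{for }x\in C,\ n\in\{N,N+1\}.
\end{equation}
For $C=\E$ this is the splitting condition of \cite{BM}.

Many splitting sets exist under the following qualitative condition.

\medskip
\noindent{\bf (S)} For all $x,y\in\E$ there is an $n$ such that $D(P^n_x,P^n_y)<1$.

\medskip
\noindent In words, at some time some coupling places the chain from $x$ below the chain from $y$ with positive probability. This is a variant of the order-reversing condition of \cite{KS14} and of the weak monotone mixing condition of \cite{KMS}. Every compressible chain satisfies (S).

\begin{lem}\label{overlap}
Assume (S). Given probability measures $\alpha,\beta$ and $\eta>0$, there are $m\ge1$ and $\ee>0$ such that, for all $\mu,\nu$,
\[
D(\mu,\alpha)\le1-\eta\ \text{ and }\ D(\beta,\nu)\le1-\eta\quad\Longrightarrow\quad D(\mu P^m,\nu P^m)\le1-\ee .
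\]
\end{lem}

\begin{proof}
The sets $W_m=\{(x,y):D(P^m_x,P^m_y)\le1-1/m\}$ increase to $\E\times\E$. Choose $m$ with $(\alpha\otimes\beta)(W_m^c)\le\eta^2/2$. By (F2), there are independent couplings $(X,X')$ of $(\mu,\alpha)$ and $(Y',Y)$ of $(\beta,\nu)$ such that each of $X\preceq X'$ and $Y'\preceq Y$ has probability at least $\eta$. With probability at least $\eta^2/2$, both relations hold and $(X',Y')\in W_m$. On this event $(X,Y)\in W_m$ by monotonicity. Now \eqref{basic} gives the claim with $\ee=\eta^2/(2m)$.
\end{proof}

Fix a point $o\in\E$ for the rest of the paper. For $k\ge1$, put
\[
U_k=\{x:D(P^k_x,P^k_o)\le1-\tfrac1k\},\qquad L_k=\{x:D(P^k_o,P^k_x)\le1-\tfrac1k\},\qquad C_k=U_k\cap L_k .
\]
Each $U_k$ is a decreasing set and each $L_k$ is an increasing set. All three sequences grow with $k$, and under (S) they exhaust $\E$.

\begin{lem}\label{structure}
Assume (S).
\begin{itemize}
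\item[i)] Each $C_k$ is a splitting set.
\item[ii)] Every splitting set, every order interval, and every set $\{x:P(x,C_l)\ge\eta\}$ with $\eta>0$ is contained in some $C_k$.
\item[iii)] For each $k$ there is a constant $c_k$ such that, for all $\mu,\nu$,
\begin{equation}\label{key}
\rho(\mu,\nu)\le\mu(C_k^c)+\nu(C_k^c)+c_k\big(\rho(\mu P,\mu)+\rho(\nu P,\nu)\big).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
i) For $i,j\in\{0,1\}$, apply Lemma \ref{overlap} with $\alpha=P^{k+i}_o$, $\beta=P^{k+j}_o$ and $\eta=1/k$. By \eqref{basic}, we may use the same constants in the four cases. Thus there are $m\ge1$ and $\ee>0$ with
\begin{equation}\label{four}
D(P^{m+i}_x,P^{m+j}_y)\le1-\ee\qquad(x,y\in C_k,\ i,j\in\{0,1\}).
\end{equation}

ii) If $a,b\in C_k$, then $[a,b]\subseteq C_k$. Next, suppose that a set $B$ satisfies $\sup_{x\in B}\rho(P^n_x,\gamma)<1$ for some $n$ and some probability measure $\gamma$. Lemma \ref{overlap}, applied with $(\alpha,\beta)=(\gamma,P^n_o)$ and with $(\alpha,\beta)=(P^n_o,\gamma)$, gives $\sup_{x\in B}\rho(P^{n+m}_x,P^{n+m}_o)<1$ for some $m$. Hence $B\subseteq C_k$ for large $k$. A nonempty splitting set $B$ has this property with $n=N$ and $\gamma=P^{N+1}_y$, for any $y\in B$. So does $\{x:P(x,C_l)\ge\eta\}$, on which $\rho(P^{l+1}_x,P^l_o)\le1-\eta/l$ by convexity.

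iii) Let $\lambda$ be an optimal coupling in (F2). The quantity $D(P^m_x,P^m_y)$ vanishes on $M$ and is at most $1-\ee$ on $C_k\times C_k$, by \eqref{four}. Therefore
\begin{align*}
D(\mu P^m,\nu P^m)&\le\lambda(M^c)-\ee\lambda\big(M^c\cap(C_k\times C_k)\big)\\
&\le(1-\ee)D(\mu,\nu)+\ee\big(\mu(C_k^c)+\nu(C_k^c)\big).
\end{align*}
On the other hand, $D(\mu,\nu)\le D(\mu P^m,\nu P^m)+m\rho(\mu P,\mu)+m\rho(\nu P,\nu)$. Combining the two bounds, and exchanging $\mu$ and $\nu$, we get \eqref{key} with $c_k=m/\ee$.
\end{proof}

\section{Compressibility via recurrence}

For a set $C$, let $R(C)$ be the event that $X_n\in C$ for infinitely many $n$. Condition (S) is not assumed in this section.

\begin{thm}\label{orey}
Let $C$ be a splitting set and $R=R(C)$. For all initial distributions $\mu,\nu$:
\begin{itemize}
\item[i)] $\lim_n\rho(\mu P^n,\nu P^n)\le\max\{\Pb_\mu(R^c),\Pb_\nu(R^c)\}$. In particular, a chain with a recurrent splitting set is compressible.
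\item[ii)] $\sup_{g\in\G}\big|\Eb_\mu\big[(g(X_{n+1})-g(X_n))\1_R\big]\big|\to0$ as $n\to\infty$.
\end{itemize}
\end{thm}

\begin{cor}\label{nomoment}
Let $c\in C$, $N\ge1$ and $\ee>0$ be such that $P^N(x,\dn c)\ge\ee$ and $P^N(x,\up c)\ge\ee$ for all $x\in C$. If $(X_{nN})_{n\ge1}$ hits $C$ a.s.\ from every state, then the chain is compressible.
\end{cor}

\begin{rem}
In \cite[Lemma 3.7]{FS} a successful coupling, and hence compressibility, is obtained from these hypotheses and a moment condition that forces finite mean return times. Corollary \ref{nomoment} shows that no moments are needed for compressibility.
\end{rem}

The proof adapts to increasing events the tail $\sigma$-field approach to zero--two laws; see Derriennic \cite{De}. A \emph{tail} function or event on $\Omega$ is one that is unaffected by changing finitely many coordinates.

Let $A$ be an increasing tail event. Put $A_n=\{\omega:(o,\dots,o,\omega_0,\omega_1,\dots)\in A\}$, with $n$ copies of $o$, and $h_n(x)=\Pb_x(A_n)$. Then $A_n=\theta^{-1}A_{n+1}$, $A=\theta^{-n}A_n$ and $\theta^{-1}A=\theta^{-n}A_{n-1}$. By (F3), the Markov property and martingale convergence,
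\begin{equation}\label{hn}
h_n\in\G,\qquad h_n=Ph_{n+1},\qquad h_n(X_n)\to\1_A,\qquad h_{n-1}(X_n)\to\1_A\circ\theta,
\end{equation}
where the limits hold a.s.\ for every initial distribution.

\begin{lem}\label{tail}
\begin{itemize}
\item[i)] Let $Q$ be a finite measure on $\Omega$, let $g_j\in\G$ and $n_j\to\infty$. Along a subsequence, $g_j(X_{n_j})$ converges weakly in $L^2(Q)$ to an increasing tail function $Z:\Omega\to[0,1]$.
\item[ii)] $\lim_nD(\mu P^n,\nu P^n)=\sup_A\big(\Pb_\mu(A)-\Pb_\nu(A)\big)$, the supremum being over increasing tail events.
\end{itemize}
\end{lem}

\begin{proof}
i) Take a weakly convergent subsequence. By Mazur's lemma, there are finite convex combinations $Z_i$ of its terms with indices $j\ge i$ that converge to the weak limit in $L^2(Q)$. After passing to a subsequence, they converge $Q$-a.e. The function $Z=\limsup_iZ_i$, defined on all of $\Omega$, is an increasing tail function.

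ii) We have $\Pb_\mu(A)-\Pb_\nu(A)=\mu P^nh_n-\nu P^nh_n\le D(\mu P^n,\nu P^n)$ for every $n$. Conversely, choose $g_n\in\G$ attaining $D(\mu P^n,\nu P^n)$ up to $1/n$, and apply i) with $Q=\Pb_\mu+\Pb_\nu$. The limit in question then equals
\[
\Eb_\mu Z-\Eb_\nu Z=\int_0^1\big(\Pb_\mu(Z>t)-\Pb_\nu(Z>t)\big)\,\dd t .\qedhere
\]
\end{proof}

\begin{lem}\label{zerotwo}
Let $C$ be a splitting set, $R=R(C)$, and $A$ an increasing tail event. For all $\mu,\nu$:
\begin{itemize}
\item[i)] $\1_A\circ\theta=\1_A$ holds $\Pb_\mu$-a.s.\ on $R$;
\item[ii)] $\Pb_\mu(A\cap R)=0$ or $\Pb_\nu(A^c\cap R)=0$.
\end{itemize}
\end{lem}

\begin{proof}
i) For $x\in C$, \eqref{split} and \eqref{hn} give
\[
|h_{n-1}(x)-h_n(x)|=|P^{N+1}_xh_{n+N}-P^N_xh_{n+N}|\le1-\ee .
\]
Letting $n\to\infty$ along the visits to $C$, we get $|\1_A\circ\theta-\1_A|\le1-\ee$ a.s.\ on $R$. So the two indicators are equal there.

ii) The event $A^*=\limsup_j\theta^{-j}A$ is increasing and shift invariant. By i), applied to each $\theta^{-j}A$, it coincides with $A$ a.s.\ on $R$, for every initial distribution. The function $h(x)=\Pb_x(A^*)$ belongs to $\G$ and satisfies $Ph=h$ and $h(X_n)\to\1_{A^*}$ a.s. If both probabilities in ii) were positive, we would have $\sup_Ch=1$ and $\inf_Ch=0$. This is impossible, since $h(x)-h(y)=P^N_xh-P^{N+1}_yh\le1-\ee$ for $x,y\in C$.
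\end{proof}

\begin{proof}[Proof of Theorem \ref{orey}]
i) Let $A$ be an increasing tail event. By Lemma \ref{zerotwo} ii), either $\Pb_\mu(A)\le\Pb_\mu(R^c)$ or $1-\Pb_\nu(A)\le\Pb_\nu(R^c)$. In both cases $\Pb_\mu(A)-\Pb_\nu(A)$ is at most the stated maximum. Apply Lemma \ref{tail} ii), and then exchange $\mu$ and $\nu$.

ii) Take any $g_j\in\G$ and $n_j\to\infty$, and apply Lemma \ref{tail} i) with $Q=\Pb_\mu+\Pb_{\mu P}$. Along the subsequence, $g_j(X_{n_j})\to Z$ weakly in both $L^2(\Pb_\mu)$ and $L^2(\Pb_{\mu P})$. Since $\theta$ carries $\Pb_\mu$ to $\Pb_{\mu P}$, we also have $g_j(X_{n_j+1})\to Z\circ\theta$ weakly in $L^2(\Pb_\mu)$. The expectation in ii) therefore tends to $\Eb_\mu[(Z\circ\theta-Z)\1_R]$. This is zero by Lemma \ref{zerotwo} i), applied to the events $\{Z>t\}$ with $t$ rational. As the sequences were arbitrary, ii) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nomoment}]
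For $y\preceq c$ we have $P^N(y,\dn c)\ge P^N(c,\dn c)\ge\ee$. Hence $P^{2N}(x,\dn c)\ge\ee^2$ for $x\in C$, and likewise for $\up c$. By \eqref{classical}, $C$ is a recurrent splitting set for the kernel $P^N$. Theorem \ref{orey} gives $\rho(P^{nN}_x,P^{nN}_y)\to0$, and $\rho(P^n_x,P^n_y)$ is non-increasing in $n$.
\end{proof}

\section{Existence of a stationary distribution}

\begin{thm}\label{exist}
Assume (S). A stationary distribution exists if and only if
\begin{equation}\label{pos}
\limsup_{n\to\infty}P^n(x,K)>0
\end{equation}
for some $x\in\E$ and some compact splitting set $K$. If $\rho$ is complete, the word ``compact'' may be omitted.
\end{thm}

\begin{rem}
Suppose that compact sets are order bounded, as in $\R^d$. By Lemma \ref{structure} they are then splitting. So, under (S), either a stationary distribution exists or $P^n(x,K)\to0$ for every $x$ and every compact $K$.
\end{rem}

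We record a consequence for the following condition. It is taken from \cite{FS}, except that we do not require $x_0\preceq y_0$.

\medskip
\noindent{\bf (PR)} There are $x_0,y_0\in\E$ with $\Eb_{x_0}\tau_{\up x_0}<\infty$ and $\Eb_{y_0}\tau_{\dn y_0}<\infty$.

\begin{cor}\label{bounded}
Assume that (S) holds and $\rho$ is complete. If there are probability measures $\alpha,\beta,\mu,\nu$ with $\alpha\preceq\mu P^n$ and $\nu P^n\preceq\beta$ for all $n$, then a stationary distribution exists. This is the case under (PR).
\end{cor}

\begin{proof}[Proof of Theorem \ref{exist}]
By Fatou's lemma, if $\limsup_n\mu P^n(K)>0$ for some $\mu$, then \eqref{pos} holds for some $x$. If $\pi$ is stationary, then some $C_k$ contains a compact set $K$ with $\pi(K)>0$. Taking $\mu=\pi$ proves necessity.

For sufficiency, let $K$ be a splitting set, write $\mu_n=P^n_x$, and suppose that $\limsup_n\mu_n(K)>c>0$. The idea, suggested by the Yosida--Hewitt decomposition \cite{YH}, is to discard the mass that leaves all splitting sets and to show that the remainder is asymptotically invariant. Compactness of $K$ is used only in Steps 4 and 5.

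\emph{Step 1.} For every $k$,
\begin{equation}\label{local}
\sup_{g\in\G}\big|\mu_{n+1}(g\1_{C_k})-\mu_n(g\1_{C_k})\big|\to0 .
\end{equation}
Indeed, $g\1_{C_k}=g\1_{L_k}-g\1_{L_k\setminus U_k}$ is a difference of two functions in $\G$. So the contribution of $R(C_k)$ to \eqref{local} tends to zero by Theorem \ref{orey} ii). The contribution of $R(C_k)^c$ is at most $\Pb_x(R(C_k)^c\cap\{X_n\in C_k\text{ or }X_{n+1}\in C_k\})$, which also tends to zero.

\emph{Step 2.} Choose $n_j\to\infty$ such that $\mu_{n_j}(K)\ge c$ and $\mu_{n_j}(C_k)\to p_k$ for every $k$. Let $p=\lim_kp_k$. Since $K$ lies in some $C_k$, we have $p\ge c$. Passing to a further subsequence, we may assume that $|\mu_{n_j}(C_j)-p_j|\le1/j$. Let $a_j$ and $b_j$ be the restrictions of $\mu_{n_j}$ to $C_j$ and to $C_j^c$. Then $a_j(\E)\to p$.

Fix $k$. For each $\eta>0$, the set $\{y:P(y,C_k)\ge\eta\}$ lies in $C_j$ for large $j$, by Lemma \ref{structure} ii). Hence $b_jP(C_k)\to0$. For $j\ge k$, the measures $a_j$ and $\mu_{n_j}$ agree on $C_k$, while $a_jP=\mu_{n_j+1}-b_jP$. So \eqref{local} yields
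\[
\sup_{g\in\G}\big|a_jP(g\1_{C_k})-a_j(g\1_{C_k})\big|\to0 .
\]
Taking $g=1$, we see that both $a_j(C_k^c)$ and $a_jP(C_k^c)$ tend to $p-p_k$. Therefore $\limsup_j\sup_{g\in\G}|a_jPg-a_jg|\le p-p_k$, and $k$ is arbitrary. For large $j$, put $\lambda_j=a_j/a_j(\E)$. We have shown that
\begin{equation}\label{lambda}
\rho(\lambda_jP,\lambda_j)\to0,\qquad\lambda_j(C_k^c)\to1-p_k/p,\qquad\lambda_j(K)\ge c\ \text{ for large }j .
\end{equation}

\emph{Step 3.} By \eqref{key} and \eqref{lambda}, $\limsup_{i,j\to\infty}\rho(\lambda_i,\lambda_j)\le2(1-p_k/p)$ for every $k$. So $(\lambda_j)$ is a Cauchy sequence for $\rho$. If $\rho$ is complete, its limit $\pi$ satisfies $\rho(\pi P,\pi)\le2\rho(\pi,\lambda_j)+\rho(\lambda_jP,\lambda_j)\to0$, and the proof is finished in this case.

\emph{Step 4.} Now let $K$ be compact and $\E$ arbitrary. Let $\mathcal H$ be the linear span of $\G$, and $\A$ the algebra of sets generated by $\I$. Then $P\mathcal H\subseteq\mathcal H$. Since $\I$ is closed under intersections, $\1_B\in\mathcal H$ for $B\in\A$. By Step 3, the limit $\Lambda(f)=\lim_j\lambda_jf$ exists for $f\in\mathcal H$. By \eqref{lambda}, $\Lambda(Pf)=\Lambda(f)$.

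Let $\sigma_j$ be the restriction of $\lambda_j$ to $K$. Along a subsequence, $\sigma_j$ converges weakly to a measure $\sigma$ with $\sigma(\E)\ge c$. We claim that, along this subsequence,
\begin{equation}\label{setwise}
\sigma_jf\to\sigma f\qquad(f\in\mathcal H).
\end{equation}
Let $I\in\I$ and $\eta>0$. Choose $i$ with $\rho(\lambda_i,\lambda_j)\le\eta$ for $j\ge i$, and a compact $K'\subseteq I$ with $\lambda_i(I\setminus K')\le\eta$. The set $F=\bigcup_{y\in K'}\up y$ is closed and increasing, and $K'\subseteq F\subseteq I$. For $j\ge i$ we get $\lambda_j(I\setminus F)\le3\eta$. Hence
\[
\limsup_j\sigma_j(I)\le\limsup_j\sigma_j(F)+3\eta\le\sigma(I)+3\eta .
\]
The same argument, with the order reversed, applies to $I^c$. Since the total masses converge, $\sigma_j(I)\to\sigma(I)$. Integrating over level sets gives \eqref{setwise}.

As $\sigma_j\le\lambda_j$, it follows that
\begin{equation}\label{dom}
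\sigma P^n(B)=\lim_j\sigma_j(P^n\1_B)\le\Lambda(P^n\1_B)=\Lambda(\1_B)\qquad(B\in\A,\ n\ge0).
\end{equation}

\emph{Step 5.} Let $\zeta=\sum_{n\ge0}2^{-n}\sigma P^n$ and $f_n=\dd(\sigma P^n)/\dd\zeta$. Given a Borel set $B$, let $\varphi$ be the conditional expectation of $\1_B$, under normalised $\zeta$, given the $\sigma$-field generated by $\A$. The measures $\1_B\zeta$ and $\varphi\zeta$ agree on $\I$, so $\1_B=\varphi$ a.e.\ by (F1). Thus every Borel set can be approximated in $\zeta$-measure by sets in $\A$.

For a partition $B_0,\dots,B_n$ of $\E$ into sets of $\A$, \eqref{dom} gives $\sum_i\sigma P^i(B_i)\le\Lambda(1)=1$. By approximation, the same bound holds for Borel partitions. Choosing the partition so that $f_i=\max_{l\le n}f_l$ on $B_i$, and letting $n\to\infty$, we obtain $\int\sup_nf_n\,\dd\zeta\le1$.

The averages $\bar\sigma_n=n^{-1}\sum_{i<n}\sigma P^i$ therefore have densities bounded by one integrable function. By the Dunford--Pettis theorem, a subsequence converges to a measure $\bar\sigma$ when tested against every bounded Borel function. In particular, $\bar\sigma(\E)=\sigma(\E)>0$. For bounded Borel $f$, the function $Pf$ is bounded and Borel and $\bar\sigma_n(Pf-f)\to0$. Hence $\bar\sigma P=\bar\sigma$, and $\bar\sigma/\bar\sigma(\E)$ is stationary.
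\end{proof}

\begin{proof}[Proof of Corollary \ref{bounded}]
By (S) and \eqref{basic}, there are $m$ and $\ee>0$ such that $D(\mu P^n,\nu P^n)\le1-\ee$ for $n\ge m$. For such $n$,
\[
\mu P^n(C_k^c)\le\mu P^n(U_k^c)+\mu P^n(L_k^c)\le1-\ee+\beta(U_k^c)+\alpha(L_k^c).
\]
The right side is less than one for large $k$, so Theorem \ref{exist} applies.

Under (PR), let $\tau=\tau_{\up x_0}$ and use, as in \cite{FS}, the occupation measure
\begin{equation}\label{alpha}
\alpha=\frac1{\Eb_{x_0}\tau}\,\Eb_{x_0}\sum_{n=0}^{\tau-1}\delta_{X_n}.
\end{equation}
For $g\in\G$ we have $\alpha Pg-\alpha g=(\Eb_{x_0}g(X_\tau)-g(x_0))/\Eb_{x_0}\tau\ge0$. Hence $\alpha\preceq\alpha P^n$ for all $n$. The analogous measure $\beta$ built from $y_0$ satisfies $\beta P^n\preceq\beta$. Take $\mu=\alpha$ and $\nu=\beta$.
\end{proof}

\section{Uniqueness and the limiting distance}

Uniqueness needs only a version of (S) in which the two times may differ.

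\begin{thm}\label{unique}
Suppose that for all $x,y$ there are $n,m\ge0$ with $D(P^n_x,P^m_y)<1$. Then there is at most one stationary distribution.
\end{thm}

\begin{rem}
The hypothesis holds if there are sets $A\preceq B$, depending on $(x,y)$, that are hit with positive probability from $x$ and from $y$, respectively. In \cite[Theorem 5.1]{FS} these sets must be hit almost surely.
\end{rem}

\begin{proof}[Proof of Theorem \ref{unique}]
The kernel $Q=(\mathrm{Id}+P)/2$ is monotone and has the same stationary distributions as $P$. For $l=\max\{n,m\}$ we have $Q^l_x\ge2^{-l}P^n_x$ and $Q^l_y\ge2^{-l}P^m_y$. By convexity, $Q$ satisfies (S). Apply \eqref{key} for $Q$ to two stationary distributions and let $k\to\infty$.
\end{proof}

Under (S) we can compute exactly how far the chain stays from equilibrium. Define the events of \emph{escape upwards} and \emph{escape downwards} by
\[
H^+=\bigcap_kR(U_k)^c,\qquad H^-=\bigcap_kR(L_k)^c .
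\]

\begin{thm}\label{limit}
Assume (S), and let $\pi$ be stationary. For every initial distribution $\mu$,
\[
\lim_nD(\mu P^n,\pi)=\Pb_\mu(H^+),\qquad\lim_nD(\pi,\mu P^n)=\Pb_\mu(H^-).
\]
In particular, $\rho(P^n_x,\pi)\to0$ for $\pi$-almost every $x$.
\end{thm}

\begin{proof}
By reversing the order, it suffices to prove the first formula. By Fatou's lemma, $\Pb_\pi(R(C_k))\ge\pi(C_k)\to1$. So $\Pb_\pi(H^\pm)=0$, and the last assertion follows from the two formulas. Since $H^+$ is an increasing tail event, Lemma \ref{tail} ii) gives $\lim_nD(\mu P^n,\pi)\ge\Pb_\mu(H^+)$.

For the opposite inequality, let $A$ be an increasing tail event. Lemma \ref{zerotwo} ii), with $C=C_k$ and both initial distributions equal to $\pi$, gives $\min\{\Pb_\pi(A),\Pb_\pi(A^c)\}\le\pi(C_k^c)$ for all $k$. Thus $\Pb_\pi(A)\in\{0,1\}$. If $\Pb_\pi(A)=1$, then $\Pb_\mu(A)-\Pb_\pi(A)\le0$.

If $\Pb_\pi(A)=0$, the functions in \eqref{hn} satisfy $\pi h_n=0$ for all $n$. Fix $k$. Lemma \ref{overlap}, with $\alpha=P^k_o$ and $\beta=\pi$, provides $m$ and $\ee>0$ such that $D(P^m_x,\pi)\le1-\ee$ for $x\in U_k$. Hence $h_n=P^mh_{n+m}\le1-\ee$ on $U_k$ for all $n$. Since $h_n(X_n)\to\1_A$, we get $\Pb_\mu(A\cap R(U_k))=0$. This holds for all $k$, so $\Pb_\mu(A)\le\Pb_\mu(H^+)$. Lemma \ref{tail} ii) completes the proof.
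\end{proof}

\section{A criterion for stochastic stability}

We now put the previous sections together. Condition (S) is not assumed.

\begin{thm}\label{main}
Let $P$ be a monotone kernel on an ordered Polish space. Consider the following statements.
\begin{itemize}
\item[(a)] The chain is stable.
\item[(b)] There is a recurrent splitting set, and $\limsup_nP^n(x,K)>0$ for some state $x$ and some compact splitting set $K$.
\item[(c)] There is a recurrent splitting set $C$ with $\sup_{x\in C}\Eb_x\tau_C<\infty$.
\item[(d)] There is a recurrent splitting set $C$ with $\limsup_nP^n(x,C)>0$ for some $x$.
\end{itemize}
Then (a)$\,\Leftrightarrow\,$(b)$\,\Rightarrow\,$(c)$\,\Rightarrow\,$(d). If $\rho$ is complete, the four statements are equivalent. Under (BMC) they are equivalent, and they imply that $\mu P^n\to\pi$ weakly for every $\mu$.
\end{thm}

\begin{proof}
Assume (b), or assume (d) and completeness of $\rho$. By Theorem \ref{orey} the chain is compressible, so (S) holds. Theorem \ref{exist} provides a stationary distribution, and (a) follows. The claims under (BMC) will follow from Proposition \ref{complete}.

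\emph{Proof that (c) implies (d).} Let $T\ge\sup_{x\in C}\Eb_x\tau_C$ be an integer, and let $x\in C$. The $j$-th return time to $C$ has mean at most $jT$, so it is at most $2jT$ with probability at least $1/2$. Thus $\sum_{n=1}^{2jT}P^n(x,C)\ge j/2$ for all $j$, which gives (d).

\emph{Proof that (a) implies (c).} We first note that, under (a),
\begin{equation}\label{rec}
\text{$I\cap J$ is recurrent if $I$ is increasing, $J$ is decreasing and $\pi(I\cap J)>0$.}
\end{equation}
Indeed, by \eqref{convex}, $\Pb_y(\tau_{I\cap J}<\infty)\ge\lim_nP^n(y,I\cap J)=\pi(I\cap J)$ for all $y$. So $\Pb_x(\tau_{I\cap J}<\infty\mid\F_n)\ge\pi(I\cap J)$ for all $n$, and L\'evy's zero--one law applies.

Choose $m\ge1$ so large that the decreasing set $J=\{x:D(P^m_x,\pi)\le1/8\}$ and the increasing set $I=\{x:D(\pi,P^m_x)\le1/8\}$ both have $\pi$-measure greater than $7/8$. The set $B=I\cap J$ is splitting, because $\rho(P^m_x,P^{m+1}_y)\le1/4$ for $x,y\in B$.

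We build a Lyapunov function by the filling scheme of ergodic theory \cite{Kr}. Let $f=\frac34-\1_J$, so that $f$ is increasing and $\pi f<0$. Put $V_0=0$ and $V_{n+1}=\max\{0,f+PV_n\}$. Each $V_n$ is a bounded increasing function, and $V_n$ grows to an increasing function $V^+:\E\to[0,\infty]$ with
\begin{equation}\label{drift}
PV^+\le V^++\1_J-\tfrac34 .
\end{equation}
Stationarity gives
\[
\pi V_n\le\pi V_{n+1}=\int_{\{V_{n+1}>0\}}(f+PV_n)\,\dd\pi\le\int_{\{V_{n+1}>0\}}f\,\dd\pi+\pi V_n .
\]
Letting $n\to\infty$ in the resulting inequality $\int_{\{V_{n+1}>0\}}f\,\dd\pi\ge0$, we get $\int_{\{V^+>0\}}f\,\dd\pi\ge0>\pi f$. Hence $V^+(x)=0$ for some $x$. The set $\{V^+<\infty\}$ is decreasing, and it is absorbing by \eqref{drift}. So $\pi(V^+<\infty)=\lim_nP^n(x,\{V^+<\infty\})=1$.

In the same way we obtain a decreasing function $V^-\ge0$, finite $\pi$-a.e., with $PV^-\le V^-+\1_I-\frac34$. Since $\1_I+\1_J\le1+\1_B$, the sum $V=V^++V^-$ satisfies
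\begin{equation}\label{drift2}
PV\le V-\tfrac12+\1_B .
\end{equation}
Let $C=B\cap\{V^+\le r\}\cap\{V^-\le r\}$, with $r$ so large that $\pi(C)>3/4$. This is a splitting set and the intersection of an increasing and a decreasing set. It is recurrent by \eqref{rec}, and \eqref{convex} gives $P^m(y,C)\ge1/2$ for all $y\in B$.

Let $x\in C$. Put $t_1=0$, and let $t_{i+1}$ be the first visit to $B$ at or after time $t_i+m$. Then $\Pb_x(t_{i+1}<\tau_C)\le\frac12\Pb_x(t_i<\tau_C)$. Every visit to $B$ before $\tau_C$ lies in an interval $[t_i,t_i+m)$ with $t_i<\tau_C$. So the mean number of these visits is at most $2m$. Summing \eqref{drift2} up to time $\tau_C\wedge n$, we obtain
\[
\tfrac12\Eb_x(\tau_C\wedge n)\le V(x)+\Eb_x\sum_{j=0}^{\tau_C-1}\1_B(X_j)\le2r+2m .
\]
This proves (c).

Finally, (a) implies (b): we have just found a recurrent splitting set, and since a stable chain satisfies (S), Theorem \ref{exist} provides $K$.
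\end{proof}

In the settings of \cite{FS} and \cite{KS26}, splitting sets can be removed from the statement altogether.

\begin{cor}\label{corFS}
Assume (BMC) and (PR). The chain is stable if and only if (S) holds and the sets $\up x_0$ and $\dn y_0$ are recurrent.
\end{cor}

\begin{cor}\label{corKS}
Assume that every compact subset of $\E$ lies in an order interval. The chain is stable if and only if the following three conditions hold:
\begin{itemize}
\item[i)] condition (S);
\item[ii)] $\up a$ and $\dn b$ are recurrent for some $a,b\in\E$;
\item[iii)] $\limsup_nP^n(x,K)>0$ for some $x$ and some compact $K$.
\end{itemize}
\end{cor}

\begin{proof}[Proof of Corollaries \ref{corFS} and \ref{corKS}]
We begin with sufficiency. A stationary distribution exists, by Proposition \ref{complete} and Corollary \ref{bounded} in the first case, and by Lemma \ref{structure} and Theorem \ref{exist} in the second. Each set $\dn b$ lies in some $U_k$, and each set $\up a$ in some $L_k$. So the recurrence assumptions give $\Pb_x(H^\pm)=0$ for all $x$, and Theorem \ref{limit} yields stability.

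Conversely, a stable chain satisfies (S) and, by Theorem \ref{exist}, condition iii). Under (PR), the measure \eqref{alpha} satisfies $\pi(\up x_0)=\lim_n\alpha P^n(\up x_0)\ge\alpha(\{x_0\})>0$. Similarly, $\pi(\dn y_0)>0$. In the second case, $\pi([a,b])>0$ for some $a,b$, because $\pi$ charges a compact set. Recurrence follows from \eqref{rec} in both cases.
\end{proof}

\begin{rem}
The coupling hypothesis of \cite[Theorem 6.1]{FS} implies compressibility \cite[Theorem 3.2]{FS}, and hence (S). So Corollary \ref{bounded} recovers the stability statement of that theorem, and Corollary \ref{corFS} replaces the coupling hypothesis by the exact condition. Moreover, weak convergence holds without the normality or tightness assumptions made there.

For Markov kernels, Corollary \ref{bounded} and Theorem \ref{exist} also recover the criteria of \cite{KS26} described in the introduction. Corollary \ref{corKS} applies to $\R^d$ and to all other spaces covered by their tightness criterion. It also applies to $C[0,1]$, where order intervals are not compact and (BMC) fails.
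\end{rem}

\section{Discussion}

\subsection{The hypotheses of Foss and Scheutzow}

The first example shows that (PR) and the existence of a successful marginally Markovian coupling can both fail for a stable chain, even on a compact space.

\begin{exa}
Identify the circle $\mathbb T$ with $[0,1)$, and let $\E=\mathbb T^2\times[0,1]$. Put $(u,s)\preceq(v,t)$ if $u=v$ and $s\le t$. Consider the monotone chain with transitions
\[
(u_1,u_2,s)\mapsto\Big(\xi,\ (1+u_1)\xi+u_2\bmod1,\ \frac{s+\chi}2\Big),
\]
where $\xi$ is uniform on $[0,1)$ and $\chi$ is an independent fair $\{0,1\}$-valued variable. After two steps, the $\mathbb T^2$-component is $(\xi',(1+u_1+\xi')\xi+\xi'+u_2\bmod1)$. The coefficient of $\xi$ lies in $[1,3)$, so this component has a density of at least $1/3$. The last coordinate is independent of it and lies in each of $[0,\frac12]$ and $[\frac12,1]$ with probability at least $1/2$. Hence $D(P^2_x,P^2_y)\le5/6$ for all $x,y$. By convexity, $\E$ is a compact splitting set, so the chain is stable.

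The first coordinate a.s.\ never returns to its initial value, so (PR) fails. Next, a coupling is marginally Markovian if, given the joint past, each component moves according to $P$. For $u\ne v$, the one-step laws of the $\mathbb T^2$-components are mutually singular. Under any such coupling, these components therefore remain distinct, and the two chains never become comparable. The chain does not converge in total variation either, since the last coordinate has a discrete law at all times and a uniform limit.
\end{exa}

\subsection{The conditions cannot be dropped}

\begin{exa}[Compactness]\label{dyadic}
Let $\E$ be the set of dyadic rationals in $[0,1]$, with the usual order and the discrete metric. Consider the transitions $s\mapsto(s+\chi)/2$, with $\chi$ as above. By \eqref{classical} with $c=1/2$, the whole space is splitting, so (c) and (d) of Theorem \ref{main} hold. The only stationary distribution of this recursion on $[0,1]$ is Lebesgue measure, so there is none on $\E$. Thus compactness cannot be removed from (b) on a general space.
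\end{exa}

\begin{exa}[Splitting]
The chain in \cite[Remark 3.4]{FS} lives on a compact space with the trivial order. It is compressible and has no stationary distribution. So the set $K$ in Theorem \ref{exist} must be splitting, and not merely compact.
\end{exa}

\begin{exa}[Recurrence]
Let the chain on $\N_0$ be absorbed at $0$. From $x\ge1$, let it move by $+1$, $0$, $-1$ with probabilities $\frac12,\frac14,\frac14$. It is monotone and satisfies (S), and $\pi=\delta_0$ is stationary. However, $\rho(P^n_x,\pi)\to1-2^{-x}$. This is the probability of escape upwards, in agreement with Theorem \ref{limit}.
\end{exa}

\section{Generalisations}

The criterion extends at once to a semigroup $(P_t)_{t\ge0}$ of monotone kernels. Suppose that $P_1$ is stable with stationary distribution $\pi$. Then $\pi P_t$ is stationary for $P_1$, and so equals $\pi$. Also, $\rho(P_t(x,\cdot),\pi)$ is non-increasing in $t$. Hence the semigroup is stable if and only if $P_1$ satisfies (b) of Theorem \ref{main}.

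One question about the state space is left open. Completeness of $\rho$ is sufficient for (d) to imply (a) for every monotone kernel, and Example \ref{dyadic} shows that some assumption is needed for this. We do not know whether completeness is also necessary. The equivalence of (a) and (b) does not depend on the answer.

\appendix
\section{Appendix: Proof of Proposition \ref{complete}}

Suppose first that $\rho(\mu_n,\mu_m)\le2^{-n}$ for all $m\ge n$. By (F2) and the gluing lemma, there is a random sequence $Y=(Y_n)$ such that $Y_n$ has law $\mu_n$ and $\Pb(Y_n\not\preceq Y_{n+1})\le2^{-n}$. We show that $Y_n$ converges a.s.

Fix $l$. For each $m>l$, gluing once more gives a random variable $W_m$ with law $\mu_l$ such that $\Pb(Y_m\not\preceq W_m)\le2^{-l}$. For $l\le n\le m$, it follows that
\[
\Pb(Y_l\preceq Y_{l+1}\preceq\dots\preceq Y_n\preceq W_m)\ge1-3\cdot2^{-l}.
\]
The laws of the pairs $(Y,W_m)$ on $\E^{\N}\times\E$ have fixed marginals, so they are tight. Let $(Y',W)$ be a subsequential limit in law. Then $Y'$ has the same law as $Y$. The event in the display is closed, so the bound holds for $(Y',W)$ and every $n\ge l$. Letting $n\to\infty$, we see that with probability at least $1-3\cdot2^{-l}$ the sequence $(Y'_n)_{n\ge l}$ is increasing and bounded above by $W$. On this event it converges, by (BMC). Since $l$ is arbitrary, $Y_n$ converges a.s.

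Thus $\mu_n$ converges weakly to some $\mu$. By lower semicontinuity,
\[
\rho(\mu_n,\mu)\le\liminf_m\rho(\mu_n,\mu_m)\le2^{-n}.
\]
Every Cauchy sequence has a subsequence of the kind just considered, so $\rho$ is complete. If $\rho(\nu_n,\nu)\to0$, then every subsequence has a further subsequence that converges to a common limit both weakly and in $\rho$. This limit must be $\nu$, so $\nu_n\to\nu$ weakly. \qed

\end{document}
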